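# The complexity of convex hulls of arithmetic automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leroux proved that the closed convex hull of a subset of $\mathbb R^m$ represented by an arithmetic automaton is a rational polyhedron, computable in exponential time. We determine the complexity of this problem for automata with $n$ states. With auxiliary variables, the hull is computable in polynomial time in every dimension. Without them, it is computable in polynomial time for $m\le2$, and in time $n^{O(m\log n)}$ in general. The last bound is optimal for $3\le m\le n^{1/3}$. In particular, a finite subset of $\mathbb N^3$ accepted by a deterministic automaton can have a hull with $n^{\Omega(\log n)}$ vertices and facets.

## 1. Results

Fix a base $r\ge2$; implied constants may depend on $r$. Following [BRW, L], an *arithmetic automaton* in dimension $m$ is a possibly nondeterministic Muller automaton $A$ whose language is contained in
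$$\{0,r-1\}^m\star(\{0,\dots,r-1\}^m)^*\star\{0,\dots,r-1\}^\omega .$$
Group the digits of such a word into vectors of length $m$, writing it as $d_k\star d_{k-1}\cdots d_0\star d_{-1}d_{-2}\cdots$. In the sign vector $d_k$, replace each $r-1$ by $-1$. The *value* of the word is $\sum_{h\le k}r^hd_h$.

Let $X$ be the set of values of accepted words, and let $P=\operatorname{cl}\operatorname{conv}X$. Let $n$ be the number of states and $T$ the set of transitions. The input size $|A|$ includes the list of accepting sets.

### Previous results

Finkel and Leroux [FL] proved that $P$ is a rational polyhedron computable in exponential time when $X\subseteq\mathbb Z^m$. Leroux [L] extended this to all arithmetic automata. I know of no later improvement of this bound, and of no superpolynomial lower bound in fixed dimension.

The closest related results concern hulls of path weights in graphs with arbitrary weights in $\mathbb R^m$. For $m=2$, the maximum number of vertices is $n^{\Theta(\log n)}$, by Gusfield [G] and Carstensen [C]; see also [MS, GR]. Gajjar and Radhakrishnan [GR] proved the upper bound $n^{O(\log^2n)}$ for $m=3$. Barth, Funke and Proissl [BFP] proved $n^{O(\log^{m-1}n)}$ for fixed $m$.

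Carstensen's lower bound uses freely chosen weights. In an automaton, each weight is a digit times a power of $r$ determined by its position. Theorem 2(b) shows that her planar lower bound fails under this restriction.

### New results

**Theorem 1.** In time polynomial in $|A|$ and $m$, one can compute a rational polyhedron $\Phi$ and a rational linear map taking $\Phi$ onto $P$. The polyhedron $\Phi$ has $O(m|T|)$ nonnegative variables and $O(mn)$ equations. Hence membership, separation and linear optimization for $P$ take polynomial time.

An *explicit description* of $P$ consists of defining inequalities in $\mathbb R^m$, together with finite sets $\mathcal V,\mathcal R$ such that $P=\operatorname{conv}\mathcal V+\operatorname{cone}\mathcal R$.

**Theorem 2.**

(a) After polynomial-time preprocessing, an explicit description of $P$ is computable in time $n^{O(m\log n)}$.

(b) If $m\le2$, then $P$ has $O(n^3)$ vertices and facets, and an explicit description is computable in polynomial time.

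**Theorem 3.** For all large $n$ and all $3\le m\le n^{1/3}$, there is a deterministic arithmetic automaton with at most $n$ states that represents a finite subset of $\mathbb N^m$ whose hull has $n^{\Omega(m\log n)}$ vertices. The same statement holds for facets.

Thus the time needed for an explicit description is polynomial in dimensions one and two, and $n^{\Theta(\log n)}$ in every higher fixed dimension. The lower bound is unconditional.

### Credit for methods

Theorem 1 adapts the occupation-measure linear programs for discounted Markov decision processes [Pu, CMH], so that they also cover the unbounded integer part. Theorem 2(a) combines the cycle arguments of [FL, L] with Gusfield's doubling method. I also recall a recent announcement of an $n^{O(m\log n)}$ path count for acyclic graphs, for which I cannot give a verified reference, and I claim no priority for that count.

The main new arguments are those for Theorems 2(b) and 3. The latter borrows from [C, MS] the idea of a recursion that shifts an integer register at quadratic cost.

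Standard facts about polyhedra and linear programming are in [S].

## 2. A normal form

A state starts an accepting run exactly when it can reach an accepting set whose induced subgraph is strongly connected and contains a transition. This can be tested in polynomial time, so we assume $X\ne\emptyset$. Then $m\le n$, since an accepting run cannot repeat a state while reading the sign vector.

Take the product of $A$ with the $O(m)$-state automaton that checks the word format and records the current coordinate and the number of stars read. Keep only states lying on accepting runs. The resulting graph has $N=O(mn)$ states and $O(m|T|)$ transitions. Its initial states have no incoming transitions.

A transition reading the second star is a *radix transition*. States before the second star are *early*, and the others are *late*. A *full path* is an infinite path from an initial state that uses a radix transition. Let $X^*$ be the set of values of full paths. Every finite prefix of a full path extends to an accepting run. Hence $X\subseteq X^*\subseteq\operatorname{cl}X$, and $P=\operatorname{cl}\operatorname{conv}X^*$.

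Suppose a transition $e$ reads digit $d$ in coordinate $i$, where sign digits are interpreted as $0$ or $-1$. Put $a_e=(d/r)\mathbf e_i$. Put $\gamma_e=1/r$ if $i=m$, and $\gamma_e=1$ otherwise. For a star, put $a_e=0$ and $\gamma_e=1$. For a path $\pi=e_1e_2\cdots$ define
$$\gamma(\pi)=\prod_s\gamma_{e_s},\qquad D(\pi)=\sum_s\gamma(e_1\cdots e_{s-1})a_{e_s},\qquad I(\pi)=D(\pi)/\gamma(\pi).$$
We use $\gamma$ and $I$ only for finite paths. Then
$$D(\sigma\pi)=D(\sigma)+\gamma(\sigma)D(\pi),\qquad I(\sigma\pi)=I(\sigma)/\gamma(\pi)+I(\pi).\tag{1}$$

A full path $\sigma e\pi$ with radix transition $e$ has value $I(\sigma)+D(\pi)$. The number $\gamma(\pi)$ depends only on the endpoints and length of $\pi$. It is less than $1$ for every nonempty cycle.

## 3. Proof of Theorem 1

Let $\Phi$ consist of the vectors $(f_e)\ge0$ satisfying
$$\sum_{e\text{ out of }q}f_e=\sum_{e\text{ into }q}\gamma_ef_e\quad(q\text{ not initial}),\qquad\sum_{e\text{ radix}}f_e=1.\tag{2}$$
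Let $P'$ be its image under $f\mapsto\sum_e f_ea_e$. We show that $P'=P$.

Given a full path $e_1e_2\cdots=\sigma e\pi$, give its $s$th step the weight $\gamma(e_1\cdots e_{s-1})/\gamma(\sigma)$. These weights are summable. Adding them over the occurrences of each transition gives a solution of (2) whose image is the value of the path. Since $P'$ is closed and convex, $P\subseteq P'$.

Conversely, suppose $c\cdot x\le M$ on $P$. Define
$$\psi(q)=\begin{cases}-\sup\{c\cdot I(\sigma):\sigma\text{ leads from an initial state to }q\}&q\text{ early},\\ \phantom{-}\sup\{c\cdot D(\pi):\pi\text{ is an infinite path from }q\}&q\text{ late}.\end{cases}$$
The late values are finite because $D(\pi)\in[0,1]^m$. The early values are finite by (1), because all paths to $q$ can be completed by one fixed continuation. At initial states, $\psi=0$.

For every transition $e:p\to q$,
$$c\cdot a_e\le\psi(p)-\gamma_e\psi(q)+M\cdot\mathbf 1[e\text{ is radix}].$$
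For two early or two late states, this follows from (1). For a radix transition, it follows from $c\cdot(I(\sigma)+D(\pi))\le M$.

Multiply by $f_e$ and sum. By (2), all terms involving $\psi$ cancel, leaving $c\cdot\sum_e f_ea_e\le M$. So every closed halfspace containing $P$ contains $P'$, and $P'=P$. The algorithmic consequences follow from linear programming and Farkas' lemma. ∎

## 4. Proof of Theorem 2

### Generators

Call a path *short* if its length is at most $N$. Let $\mathcal V$ consist of the points
$$I(\sigma)+D(\pi)+\frac{\gamma(\pi)}{1-\gamma(\tau)}D(\tau),\tag{3}$$
where $\sigma e\pi\tau^\omega$ is a full path, $e$ is its radix transition, and $\sigma,\pi,\tau$ are short. Let $\mathcal R$ consist of the vectors
$$\rho(\sigma,\tau)=I(\sigma\tau)-I(\sigma)=(\gamma(\tau)^{-1}-1)I(\sigma)+I(\tau),\tag{4}$$
where $\sigma$ is a short path from an initial state to an early state, and $\tau$ is a short nonempty cycle at that state.

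**Lemma 4.** $P=\operatorname{conv}\mathcal V+\operatorname{cone}\mathcal R$.

*Proof.* Clearly $\mathcal V\subseteq X^*$. By (1),
$$I(\sigma\tau^{k+1})-I(\sigma\tau^k)=\gamma(\tau)^{-k}\rho(\sigma,\tau).$$
Appending a fixed continuation to $\sigma\tau^k$ therefore gives points $x_0+t_k\rho(\sigma,\tau)\in P$ with $t_k\to\infty$. So $\mathcal R$ lies in the recession cone of $P$.

It remains to show that if $c\cdot\rho\le0$ for all $\rho\in\mathcal R$, then the supremum of $c\cdot x$ on $X^*$ is attained in $\mathcal V$. Take a full path. If its early part repeats a state, write that part as $\sigma_1\tau\sigma_2$ using the first repetition. Deleting $\tau$ subtracts $\rho(\sigma_1,\tau)/\gamma(\sigma_2)$ from the value, which does not decrease the objective. Repeating this makes the early part short.

On late states, the function $\psi$ of Section 3 satisfies $\psi(p)=\max_{e:p\to q}(c\cdot a_e+\gamma_e\psi(q))$. Fix a maximizing transition at each late state. Following these transitions attains $\psi$, since the products of the $\gamma_e$ tend to zero. The resulting path has the form $\pi\tau^\omega$ with $\pi$ and $\tau$ short. ∎

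### Part (a)

A *table of range $s$* selects one path from $p$ to $q$ of length $\ell$, for each $p,q$ and each $\ell\le s$ for which such a path exists. The table is *valid* on a cone $K$ if, for all $c\in K$, each selected path maximizes $c\cdot D$ among paths with the same endpoints and length.

Each closed orthant has a valid table of range $1$, because parallel transitions have their vectors $a_e$ on the same coordinate axis.

Suppose $K$ has a valid table of range $s<N$, and let $s<\ell\le2s$. By (1), for each $c\in K$ an optimal path of length $\ell$ from $p$ to $q$ is among at most $N$ concatenations of table entries of lengths $s$ and $\ell-s$. All comparisons between these candidates, over all $p,q,\ell$, involve at most $N^5$ hyperplanes through the origin. These divide $K$ into at most $(N^5+1)^m$ full-dimensional closed cones, each with a valid table of range $2s$. We compute the cones by inserting the hyperplanes one at a time, using linear programming.

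After $\lceil\log_2N\rceil$ rounds, $\mathbb R^m$ is covered by $N^{O(m\log N)}$ pointed cones, each with a valid table of range at least $N$. Each cone is defined by $N^{O(1)}$ inequalities of polynomial bit length.

For a final cone $K$, let $\mathcal V_K\subseteq\mathcal V$ and $\mathcal R_K\subseteq\mathcal R$ be the generators built only from its table entries. There are $N^{O(1)}$ of them. In (3) and (4), the vector $D$ of each constituent path has a positive coefficient that depends only on endpoints and lengths. So for $c\in K$, replacing the constituents by table entries cannot decrease the scalar product with $c$.

Let $h_P(c)=\sup_{x\in P}c\cdot x$. By Lemma 4, for $c\in K$,
$$h_P(c)=\begin{cases}\max_{x\in\mathcal V_K}c\cdot x&\text{if }c\cdot\rho\le0\text{ for all }\rho\in\mathcal R_K,\\+\infty&\text{otherwise}.\end{cases}$$
Therefore $\bigcup_K\mathcal V_K$ and $\bigcup_K\mathcal R_K$ generate $P$.

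To obtain inequalities, form for each $x\in\mathcal V_K$ the pointed cone
$$K_x=\{c\in K:\ c\cdot\rho\le0\ \ (\rho\in\mathcal R_K),\quad c\cdot x'\le c\cdot x\ \ (x'\in\mathcal V_K)\}.$$
These cones cover the set where $h_P$ is finite, and $h_P(c)=c\cdot x$ on $K_x$. Thus $P$ is defined by the inequalities $c\cdot z\le c\cdot x$, where $c$ ranges over generators of the extreme rays of the cones $K_x$. These rays are found in time $N^{O(m)}$ per cone, by trying all sets of $m-1$ defining constraints. Since $N=O(n^2)$, part (a) follows. ∎

### Part (b)

For $m=1$, two linear programs suffice. Let $m=2$, so that $N=O(n)$. To bound the number of faces we may assume that $P$ is two-dimensional. It has at most two unbounded edges, so we count the bounded ones.

Let $Y$ be the set of values of full paths with at most $N$ digit vectors before the radix transition. Then $\mathcal V\subseteq Y\subseteq P$. Pad each such path on the left with zero vectors, so that its value $x$ satisfies
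$$r^{-N}x=\sum_{h\ge1}r^{-h}d_h,\qquad d_h\in\{-1,0,\dots,r-1\}^2.$$

The *configuration* after $k$ vectors consists of $\min(k,N)$ and the current state, with an extra state meaning "still padding". The possible continuations depend only on the configuration. At most $(N+1)^3$ pairs of configurations can occur after equal numbers of vectors.

For a configuration $s$, let $Y_s\subseteq[-1,1]^2$ be the set of possible tails $\sum_{h\ge1}r^{-h}d_{k+h}$. Put $\eta_s(c)=\sup_{t\in Y_s}c\cdot t$.

Consider a bounded edge with endpoints $x,x'\in\mathcal V$. After scaling, its outer normal is $(\pm1,\lambda)$ or $(\lambda,\pm1)$ with $|\lambda|\le1$. The four cases are treated alike, so take $c=(1,\lambda)$. Since $0<r^{-N}\|x-x'\|_\infty\le2$, we can choose $k\ge1$ with
$$5\le r^{k-N}\|x-x'\|_\infty<5r.$$
Cutting both paths after $k$ vectors gives configurations $s,s'$ and a decomposition
$$r^{k-N}(x-x')=z+t-t',\qquad z\in\mathbb Z^2,\quad t\in Y_s,\quad t'\in Y_{s'}.$$
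Here $\|z\|_\infty\le5r+2$. Since $c\cdot(x-x')=0$, the second coordinate of $x-x'$ has maximal absolute value. Hence $|z_2|\ge3$.

Both endpoints maximize $c$ over $Y$, so both tails are optimal for their configurations. Consequently
$$z_1+\lambda z_2+\eta_s(1,\lambda)-\eta_{s'}(1,\lambda)=0.\tag{5}$$
Each $\eta$-term is $1$-Lipschitz in $\lambda$. As $|z_2|\ge3$, the left side of (5) is strictly monotone in $\lambda$. So the triple $(s,s',z)$ determines the edge, and there are $O(n^3)$ edges.

For the algorithm, put $P_1=P\cap[-r^N,r^N]^2$ and $P_2=\operatorname{rec}(P)\cap[-1,1]^2$. Both have $O(n^3)$ vertices, and Lemma 4 gives $P=P_1+\operatorname{cone}P_2$. Both are projections of linear systems of polynomial size: for the recession cone, replace the right side $1$ in (2) by $0$. In particular, their vertices have polynomial bit length.

Compute each polygon by the usual dichotomic search. Start with its lexicographically extreme points. For each chord between consecutive known vertices, maximize its outer normal, breaking ties lexicographically. Each step finds a new vertex or confirms an edge. Converting the resulting planar generators to inequalities also takes polynomial time. ∎

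## 5. Proof of Theorem 3

We first work with an infinitesimal in place of the inverse base. Order the field $\mathbb K=\mathbb Q(\varepsilon)$ by signs at sufficiently small positive $\varepsilon$. In Sections 5.1–5.4, $f=O(g)$ means that $f/g$ is bounded as $\varepsilon\to0^+$, with all integer parameters fixed.

### 5.1 Programs and the induction hypothesis

Fix an integer $b\ge1$, and write $[b]=\{1,\dots,b\}$. A *program* has one integer register and a finite sequence of stages.

A stage of length $\ell\ge1$ offers, for each register value $i$, between $1$ and $b$ moves. A move outputs a word of $\ell$ vectors in $\mathbb Z^3$ and sets the register to some $i'$ with $|i'|\le|i|+b$. Different moves available at the same $i$ must have different outputs.

The length of a program is the sum of its stage lengths. A run with output $d_0d_1\cdots d_{L-1}$ has *value* $\sum_h\varepsilon^hd_h$. Its *$\theta$-cost*, for a linear form $\theta$ on $\mathbb K^3$, is $\theta$ applied to its value.

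**Proposition 5.** For every $t\ge0$, with $L=1020^t$, there exist:

- a basis $u,v,w$ of $\mathbb K^3$ and a scalar $\kappa\in\mathbb K$, such that $z$ and $\kappa z$ are integer polynomial vectors of degree less than $L$ for each $z\in\{u,v,w\}$;
- scalars $g_J\in\mathbb K$ with $g_J=O(1)$, for $J\in[b]^t$;
- programs $\Pi_u,\Pi_v,\Pi_w$ of length $L$,

with the following properties. Define $\theta_J$ by $(\theta_J(u),\theta_J(v),\theta_J(w))=(0,1,g_J)$. For every $z$, $J$ and starting register value $i$, the program $\Pi_z$ has a distinguished run, its *$J$-run*, such that:

1. The $J$-run ends with register value $i$. Its value is $(\kappa i^2+g_Ji)z+C_{z,J}$, where $C_{z,J}$ is independent of $i$.
2. Every other run from $i$ has $\theta_J$-cost larger by at least $\varepsilon^L$.
3. Different $J$ give different runs.
4. For an absolute constant $M$, the coefficients of $z$ and $\kappa z$ have absolute value at most $M^t$. Every entry output by a move from register value $i$ has absolute value at most $M^t(|i|+b)^2$.

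The scalar $g_J$ records the choices $J$. Adding $j$ to the register before calling $\Pi_v$ contributes $jg_J$ to the cost. This lets one new stage make a $b$-way decision near every $\theta_J$, without storing $J$. The difficulty is that successive calls write at very different scales. We make their other contributions cancel by choosing a linear form that vanishes on a vector combining these scales.

For $t=0$, take the standard basis and $\kappa=g_\emptyset=0$. Each program outputs one zero vector and preserves the register. Sections 5.2–5.4 give the step from $t$ to $t+1$.

### 5.2 Blocks

Put $y=\varepsilon^{5L}$. *Slot $h$* consists of the exponents of $\varepsilon$ from $5Lh$ to $5L(h+1)-1$. For $z\in\{u,v,w\}$, both $y^hz$ and $y^h\kappa z$ lie in slot $h$. Define
$$U=u+yv+y^2w,\qquad S_0=y^{20}v+y^{24}w+y^{28}u,$$
$$S_1=S_0+y^{32}v,\qquad S_2=S_0+y^{36}w,\qquad Z_\nu=U+S_\nu\quad(\nu=0,1,2),$$
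$$\alpha=y^3+\kappa(y^{19}+y^{22}+y^{28}+y^{31}+y^{34}),\qquad\beta=\kappa(y^{-28}+y^{-22}+y^{-19}).$$

The table gives the slot of each product of a term of $\beta$ or $\alpha$ with a possible term of $Z_\nu$.

| | $u$ | $yv$ | $y^2w$ | $y^{20}v$ | $y^{24}w$ | $y^{28}u$ | $y^{32}v$ | $y^{36}w$ |
|---|---|---|---|---|---|---|---|---|
| $\kappa y^{-28}$ | −28 | −27 | −26 | −8 | −4 | **0** | 4 | 8 |
| $\kappa y^{-22}$ | −22 | −21 | −20 | −2 | **2** | 6 | 10 | 14 |
| $\kappa y^{-19}$ | −19 | −18 | −17 | **1** | 5 | 9 | 13 | 17 |
| $y^3$ | 3 | 4 | 5 | 23 | 27 | 31 | 35 | 39 |
| $\kappa y^{19}$ | 19 | **20** | 21 | 39 | 43 | 47 | 51 | 55 |
| $\kappa y^{22}$ | 22 | 23 | **24** | 42 | 46 | 50 | 54 | 58 |
| $\kappa y^{28}$ | **28** | 29 | 30 | 48 | 52 | 56 | 60 | 64 |
| $\kappa y^{31}$ | 31 | **32** | 33 | 51 | 55 | 59 | 63 | 67 |
| $\kappa y^{34}$ | 34 | 35 | **36** | 54 | 58 | 62 | 66 | 70 |

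We read off three facts, valid for every $\nu$.

- $\beta Z_\nu$ is supported in slots $-28,\dots,17$. Its parts in slots $0,1,2$ are exactly $\kappa u,\ \kappa yv,\ \kappa y^2w$.
- $\alpha Z_\nu$ is supported in slots $3,\dots,70$. For each term $y^hz$ of $S_\nu$, the part of $\alpha Z_\nu$ in slot $h$ is exactly $\kappa y^hz$.
- Both products vanish in slot $18$.

To *call* $\Pi_z$ in a slot means to execute it and then output $4L$ zero vectors. Define a program $B_\nu$, a *block*, with 100 slots numbered $-28,\dots,71$:

- **Slots $-28,\dots,-1$.** With register value $i$, output the part of $i^2\beta Z_\nu$ in these slots.
- **Slots $0,1,2$.** Call $\Pi_u,\Pi_v,\Pi_w$, respectively.
- **Slots $3,\dots,19$.** These form one stage. From register value $i$, choose $j\in[b]$ and set the register to $k=i+j$. Output the part in these slots of
$$i^2\beta Z_\nu+k^2\alpha Z_\nu+j(y^{18}u+y^{19}v)-j^2y^3U.$$
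- **Slots $20,\dots,71$.** For each term $y^hz$ of $S_\nu$, call $\Pi_z$ in slot $h$. In every other slot, output that slot's part of $k^2\alpha Z_\nu$, where $k$ is the current register value. At the end of slot $71$, negate the register.

Different choices of $j$ have different outputs, because slot $18$ contains exactly $jy^{18}u$.

Fix $J$ and write $g=g_J$. Suppose the block starts from $i$, chooses $j$, and uses $J$-runs in all calls. By property 1 and the facts above, the quadratic terms of the calls supply precisely the omitted parts of $i^2\beta Z_\nu$ and $k^2\alpha Z_\nu$. Their linear terms sum to $giU+g(i+j)S_\nu$. The block therefore has value $y^{28}F_\nu(i,j)$, where
$$F_\nu(i,j)=\bigl(\beta i^2+\alpha(i+j)^2+gi\bigr)Z_\nu+\Lambda_\nu(j)+C_\nu,\tag{6}$$
$$\Lambda_\nu(j)=jgS_\nu+j(y^{18}U-y^{20}w)-j^2y^3U.$$
The vector $C_\nu$ depends on $J$ but not on $i$ or $j$.

### 5.3 The new programs

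Put $\xi=y^{100}$. For $J'=(J,j_0)\in[b]^{t+1}$, define
$$u'=y^{28}(1-\xi)Z_0,\qquad v'=y^{32}(1-\xi)Z_1,\qquad w'=y^{28}(1-\xi)Z_2,$$
$$\kappa'=\frac{(1+\xi)(\alpha+\beta)}{1-\xi},\qquad g'=g_{J'}=g+\frac{2j_0(\alpha+\xi\beta)}{1-\xi}.$$
Let $E$ be the program that outputs four zero slots. Set
$$\Pi_{u'}=B_0B_0E,\qquad\Pi_{v'}=EB_1B_1,\qquad\Pi_{w'}=B_2B_2E.$$
Each has 204 slots, so its length is $L'=1020L$.

The vectors $u',v',w'$ form a basis. Indeed, $Z_1-Z_0=y^{32}v$ and $Z_2-Z_0=y^{36}w$, while the $u$-coordinate of $Z_0$ is $1+y^{28}$. These three vectors and their multiples by $\kappa'$ are integer polynomial vectors supported in slots $0,\dots,202$.

Since $u$ is a nonzero polynomial vector of degree less than $L$ and $\kappa u$ is polynomial, $\kappa=O(\varepsilon^{-L})=O(y^{-1})$. Hence
$$\alpha=y^3+O(y^{18}),\qquad\xi\beta=O(y^{71}),\qquad g'=g+2j_0y^3+O(y^{18}).\tag{7}$$
In particular, $g'=O(1)$.

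The $J'$-run uses $J$-runs in every call and chooses $j_0$ in both blocks. Its register changes as $i\mapsto-i-j_0\mapsto i$. By (6), up to terms independent of $i$,
$$\begin{aligned}F_\nu(i,j_0)+\xi F_\nu(-i-j_0,j_0)&=\Bigl[(1+\xi)(\alpha+\beta)i^2+\bigl((1-\xi)g+2j_0(\alpha+\xi\beta)\bigr)i\Bigr]Z_\nu\\&=(\kappa'i^2+g'i)(1-\xi)Z_\nu.\end{aligned}$$
This proves property 1.

Property 3 holds because the first call determines $J$ and the choice in the first block determines $j_0$.

For property 4, each new basis vector, and its multiple by $\kappa'$, is a sum of an absolutely bounded number of terms $\pm y^hz$ and $\pm y^h\kappa z$. Each newly introduced output is also such a sum, with additional integer factors of absolute value at most $(|i|+b)^2$. So one sufficiently large absolute constant $M$ works at every level.

### 5.4 Optimality

It remains to prove property 2. Define $\theta$ by
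$$\theta(Z_0)=0,\qquad\theta(v)=1,\qquad\theta(w)=g'.$$
The first equation gives $\theta(u)=O(y)$. It follows that
$$\theta(S_\nu)=y^{20}+O(y^{24}),\quad\theta(U)=-y^{20}+O(y^{24}),\quad\theta(Z_1)=y^{32},\quad\theta(Z_2)=y^{36}g'.\tag{8}$$
Therefore $\theta=y^{64}(1-\xi)\,\theta_{J'}$. The factor lies strictly between $0$ and $1$, so it suffices to prove a gap of $\varepsilon^{L'}=y^{204}$ in $\theta$-cost.

The matrix with columns $u,v,w$ has polynomial entries and a nonzero determinant of degree less than $3L$. Its inverse thus has entries $O(\varepsilon^{-3L})$. On this basis, $\theta$ takes values $O(1)$ and $\theta-\theta_J$ takes values $O(y)$. So in standard coordinates,
$$\theta=O(\varepsilon^{-3L}),\qquad\theta-\theta_J=O(\varepsilon^{2L}).\tag{9}$$

By (7) and (8),
$$\theta(\Lambda_\nu(j))=j(g-g')y^{20}+j^2y^{23}+O(y^{24})=(j^2-2jj_0)y^{23}+O(y^{24}).$$
Also $\alpha\,\theta(Z_\nu)=O(y^{35})$. Thus (6) gives
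$$\theta\bigl(F_\nu(i,j)-F_\nu(i,j_0)\bigr)=(j-j_0)^2y^{23}+O(y^{24}).\tag{10}$$

Now number the slots of the whole new program from $0$ to $203$. Consider a run other than the $J'$-run. We find a run with the same start that is cheaper by at least $y^{204}$.

*Case 1: some call is not a $J$-run.* Suppose this call occupies slot $h$; then $h\le168$. Replace it by the $J$-run from the same register value, and continue arbitrarily.

By induction and (9), the saving inside the call is at least $y^h(\varepsilon^L+O(\varepsilon^{2L}))$. Later slots change the cost by $O(y^{h+1}\varepsilon^{-3L})=O(y^h\varepsilon^{2L})$. The total saving exceeds $y^{204}$.

*Case 2: all calls are $J$-runs.* Then some block chooses $j\ne j_0$. Suppose it starts at slot $h$; then $h\le104$. Choose $j_0$ instead, use $J$-runs throughout this block, and then continue arbitrarily.

By (10), the saving inside the block is $(j-j_0)^2y^{h+51}+O(y^{h+52})$. Later slots change the cost by $O(y^{h+100}\varepsilon^{-3L})=O(y^{h+99})$. Again the total saving exceeds $y^{204}$.

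There are finitely many runs from a given start. Hence the $J'$-run is the unique cheapest one, and every other run costs at least $y^{204}$ more. This proves Proposition 5. ∎

### 5.5 From programs to automata in dimension three

Consider the runs of $\Pi_u$ from register value $0$. By properties 2 and 3, the $J$-runs have $b^t$ distinct values. None of these is a convex combination over $\mathbb K$ of the values of other runs.

On all runs from $0$, the register has absolute value at most $bL$. So output entries have absolute value at most $H=M^t(bL+b)^2$, where we take $M$ to be an integer.

Let $\Delta$ be the least power of $r$ greater than $24(LH)^4$. Form the matrix with one column $(1,p)$ for each run value $p$. Each minor is an integer polynomial whose coefficients have absolute values summing to less than $\Delta$. If such a polynomial is nonzero, its sign at $\varepsilon=1/\Delta$ is the sign of its lowest nonzero coefficient. This is also its sign in $\mathbb K$.

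By Carathéodory's theorem and Cramer's rule, the signs of the minors determine which points are convex combinations of which others. Therefore the real points $p(1/\Delta)$ have a hull with at least $b^t$ vertices.

Add $H$ to every output entry. The entries now lie in $[0,\Delta)$, and we write each with $\log_r\Delta$ digits in base $r$, interleaving the three coordinates. A run with value $p$ then spells the integer vector
$$\Delta^{L-1}p(1/\Delta)+H(1+\Delta+\dots+\Delta^{L-1})(1,1,1).$$
This affine change preserves vertices.

For each stage and each possible register value, build the prefix tree of its at most $b$ encoded outputs. Identify each leaf with the root for the next stage and the new register value. Merge the leaves of the last stage. Since the outputs in each tree are distinct and equally long, this gives a deterministic layered automaton with $O(b^2L^2\log\Delta)$ states. Adding the prefix $000\star$ and the suffix $\star0^\omega$ makes it an arithmetic automaton.

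Take $b=2^t$ with $t\ge2$. The automaton has $s=2^{O(t)}$ states. It represents a finite set $X_t\subseteq\mathbb N^3$ whose hull has at least $2^{t^2}$ vertices. A polytope of dimension two or three has at least half as many facets as vertices, so the hull has at least $2^{t^2-1}$ facets. Taking $t=\Theta(\log n)$ proves Theorem 3 for $m=3$.

### 5.6 Higher dimensions

Put $k=\lfloor m/3\rfloor$. Group the first $3k$ coordinates into triples, and keep any remaining coordinates zero.

For vertices, run $k$ copies of the layered automaton in succession. Each copy writes in its own triple and writes zeros elsewhere. The resulting deterministic automaton has $O(m^2s)$ states. Its hull is a product of $k$ scaled copies of $\operatorname{conv}X_t$, so it has at least $2^{kt^2}$ vertices.

For facets, first append two zero digit vectors to the integer part, replacing $X_t$ by $X'=r^2X_t$. Choose a maximal affinely independent subset of $X_t$. It has at most $4\le r^2$ points, so we can give them positive integer weights summing to $r^2$. Their weighted sum $o$ is a lattice point in the relative interior of $\operatorname{conv}X'$.

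Take all points $(o,\dots,o,x,o,\dots,o)$ with $x\in X'$ in any one triple. A deterministic automaton with $O(m^2s)$ states accepts their fixed-length encodings. While the input agrees with $(o,\dots,o)$, it records only its position. After the first disagreement, it records the exceptional triple, the current coordinate, and the state of the automaton for $X'$.

After translation, the hull is the free sum of $k$ copies of $\operatorname{conv}X'-o$. Its polar, within its linear span, is the product of their polars. Hence it has at least $2^{k(t^2-1)}$ facets.

If $m\le n^{1/3}$, we can choose $t=\Theta(\log n)$ so that both automata have at most $n$ states. Both counts are then $n^{\Omega(m\log n)}$. This proves Theorem 3. ∎
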